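\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The optimal stability constant of the log-Sobolev inequality]{The optimal $L^2$ stability constant of the Gaussian logarithmic Sobolev inequality: explicit bounds, reduction to ten dimensions and attainability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolbeault, Esteban, Figalli, Frank and Loss proved that the deficit in the Gaussian logarithmic Sobolev inequality controls the squared $L^2$ distance to the optimizers, uniformly in the dimension. We study the optimal constant $\kappa_N$ in their estimate on $\R^N$, normalized so that linearization gives the value $1$. We prove that
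\[
0.346\ldots=\tfrac12\log 2\le \kappa_N<0.59\qquad\text{for every }N\ge1 .
\]
The proof of the lower bound is short, and it needs neither rearrangements nor an expansion near the optimizers. We also show that $\kappa_N$ is attained in every dimension and that $\kappa_N=\kappa_{10}$ for all $N\ge10$. Thus the best dimension-free constant is attained by a function of ten variables. Finally, for nonnegative functions we obtain a dimension-free remainder with the optimal logarithmic growth far from the optimizers. The exact value of $\kappa_N$ is not determined.
\end{abstract}
\maketitle

\section{Introduction}

Brezis and Lieb \cite{BL85} asked whether the sharp Sobolev inequality can be strengthened by a term that measures the distance to its optimizers. Bianchi and Egnell \cite{BE91} showed that it can: the deficit dominates a multiple of the squared distance in the gradient norm. Their argument is by compactness, and for three decades little was known about the best multiple.

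This has changed recently. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} obtained a computable lower bound with the right dependence on the dimension, and Chen, Lu and Tang \cite{CLT24} found explicit bounds for the Hardy--Littlewood--Sobolev and fractional Sobolev inequalities. K\"onig \cite{K23,K22} proved that the best Bianchi--Egnell constant lies strictly below the values given by linearization and by two distant bubbles, and deduced that it is attained.

This paper concerns the same questions for the logarithmic Sobolev inequality. Let $d\gamma=(2\pi)^{-N/2}e^{-|x|^2/2}dx$, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\gamma)$. All functions are real valued. The inequality of Gross \cite{Gro75} states that
\begin{equation}\label{LSI}
\delta(u):=\int_{\R^N}|\nabla u|^2\,d\gamma-\frac12\int_{\R^N}u^2\log\frac{u^2}{\|u\|^2}\,d\gamma\ge0,\qquad u\in H^1(\gamma).
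\end{equation}
Carlen \cite{Car91} showed that equality holds exactly on the set
\[
E:=\{c\,g_a:\ c\in\R,\ a\in\R^N\},\qquad g_a(x):=e^{a\cdot x-|a|^2}.
\]
Since $\|g_a\|=1$, the $L^2(\gamma)$ distance to $E$ is given by
\begin{equation}\label{dist}
d(u,E)^2=\|u\|^2-M(u),\qquad M(u):=\sup_{a\in\R^N}\langle u,g_a\rangle^2 .
\end{equation}
The optimal stability constant is
\[
\kappa_N:=\inf_{u\in H^1(\gamma)\setminus E}\frac{\delta(u)}{d(u,E)^2}.
\]
Neither $\delta(u)$ nor $d(u,E)$ changes when $u$ is regarded as a function of more variables, so $\kappa_N$ is nonincreasing in $N$.

Many lower bounds for $\delta$ are known under additional hypotheses, or with constants depending on $N$; see \cite{BGRS14,BDS24,Car91,ELS20,FIL16,IM14}. It is also known that stability fails in several stronger distances \cite{ELS20,Kim22}. We will need the following conditional result of Fathi, Indrei and Ledoux \cite[Theorem 1]{FIL16}.

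\begin{theorema}\label{TA}
Let $u\in H^1(\gamma)$, and suppose that $\nu=u^2\gamma$ is a probability measure with mean zero. Assume that $\lambda\operatorname{Var}_\nu(\varphi)\le\int|\nabla\varphi|^2d\nu$ for some $0<\lambda<1$ and all bounded Lipschitz $\varphi$. Then
\[
\frac12\int_{\R^N}u^2\log u^2\,d\gamma\le\frac{1-\lambda+\lambda\log\lambda}{(1-\lambda)^2}\int_{\R^N}|\nabla u|^2\,d\gamma .
\]
\end{theorema}

The result closest to ours is the unconditional estimate of \cite{DEFFL}.

\begin{theorema}\label{TB}
One has $\inf_{N\ge1}\kappa_N>0$.
\end{theorema}

Theorem \ref{TB} is obtained in \cite{DEFFL} as a large-dimensional limit of the stability of the Sobolev inequality. The proof of the latter combines a delicate expansion in a small neighborhood of the optimizers with a rearrangement flow that leads into this neighborhood. The resulting constant is computable, but it is limited by the size of the neighborhood and is very small. On the other side, the functions $1+\varepsilon(x_1^2-1)$ with $\varepsilon\to0$ give $\kappa_N\le1$, and the functions $g_a+g_{-a}$ with $|a|\to\infty$ give $\kappa_N\le\log2$.

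Three questions therefore arise: how large $\kappa_N$ is, whether it keeps decreasing with $N$, and whether it is attained. To our knowledge they have remained open. Our first result locates $\kappa_N$ within a factor $1.71$.

\begin{theorem}\label{T1}
For all $N\ge1$ and $u\in H^1(\gamma)$,
\begin{equation}\label{main}
\int_{\R^N}|\nabla u|^2\,d\gamma-\frac12\int_{\R^N}u^2\log\frac{u^2}{\|u\|^2}\,d\gamma
\ge\frac{\log2}{2}\inf_{c\in\R,\,a\in\R^N}\int_{\R^N}|u-ce^{a\cdot x}|^2\,d\gamma .
\end{equation}
Moreover, $\kappa_N<0.59$. In particular, the optimal constant is given neither by linearization nor by two distant optimizers.
\end{theorem}

The next two theorems answer the second and third questions.

\begin{theorem}\label{T2}
For every $N\ge10$, one has $\kappa_N=\kappa_{10}$.
\end{theorem}

\begin{theorem}\label{T3}
For every $N\ge1$, there is $u\in H^1(\gamma)\setminus E$ such that $\delta(u)=\kappa_N\,d(u,E)^2$. Consequently, the best dimension-free constant $\inf_N\kappa_N$ is attained on $\R^{10}$.
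\end{theorem}

\begin{remark}
Our answer to the first question is not complete: we do not find the exact value of $\kappa_N$. We also do not know whether $10$ can be replaced by $1$ in Theorem \ref{T2}.
\end{remark}

Theorem \ref{T1} yields explicit remainders in two other standard forms of \eqref{LSI}. Below, $H$ and $I$ are the relative entropy and the relative Fisher information, $\gamma_y$ is the translate of $\gamma$ by $y$, and $d_{TV}(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.

\begin{corollary}\label{C1}
Let $N\ge1$.
\begin{itemize}
\item[(i)] If $f\in H^1(\R^N)$ and $\int f^2dx=1$, then
\begin{align*}
&\frac N2\log\left(\frac{2}{\pi eN}\int_{\R^N}|\nabla f|^2dx\right)-\int_{\R^N}f^2\log f^2\,dx\\
&\qquad\ge(\log2)\inf_{c\in\R,\,y\in\R^N,\,\lambda>0}\int_{\R^N}\big|f-ce^{-\lambda|x-y|^2}\big|^2dx .
\end{align*}
\item[(ii)] If $\mu$ is a probability measure with $I(\mu|\gamma)<\infty$, then
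\[
\tfrac12I(\mu|\gamma)-H(\mu|\gamma)\ge(\log2)\inf_{y\in\R^N}d_{TV}(\mu,\gamma_y)^2 .
\]
\end{itemize}
\end{corollary}

Since $d(u,E)\le\|u\|$, estimates such as \eqref{main} say nothing about functions with a large deficit. Our last result shows that a nonnegative function with bounded deficit always correlates with an optimizer, whatever the dimension.

\begin{theorem}\label{T4}
Let $N\ge1$, and let $0\le u\in H^1(\gamma)$ with $\|u\|=1$. Then
\[
\delta(u)\ge\frac16\log\frac{1}{1-d(u,E)^2}.
\]
The logarithmic growth is optimal: the constant $1/6$ cannot be replaced by any number larger than $1/2$.
\end{theorem}

Let us describe the proofs. We minimize $\delta-k\,d(\cdot,E)^2$ over polynomials of bounded degree, and we deform a minimizer $u$ by an Ornstein--Uhlenbeck semigroup with an arbitrary direction and center. The nonsmooth functional $M$ does not increase under any of these semigroups. The commutation rule that underlies the Bakry--\'Emery method \cite{BE85} then shows that the Schr\"odinger operator $-\Delta+x\cdot\nabla-\log|u|$ lies below $k$ on the span of $u,\partial_1u,\dots,\partial_Nu$. Stability thus becomes a question about eigenvalues.

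The second eigenvalue is at least $\frac12\log2$, by the nodal domain argument familiar from the Krahn--Szeg\H{o} inequality (see \cite{Hen06}). An averaging argument shows that the twelfth exceeds $0.59$. These two facts give \eqref{main} and Theorem \ref{T2}. For Theorem \ref{T3} we follow the scheme of K\"onig \cite{K22}, in which two strict inequalities restore compactness. For Theorem \ref{T4} we cut along nodal sets until a spectral gap appears, and then apply Theorem \ref{TA}. This step is modeled on recursive spectral partitioning \cite{KVV04}; see also \cite{Mic15} for the link between partitions and logarithmic Sobolev inequalities.

Section 2 contains the reduction to an eigenvalue problem. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 treats attainability and Corollary \ref{C1}, and Section 6 treats the logarithmic remainder.

\section{From stability to the spectrum of a Schr\"odinger operator}

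Let $u\in L^2(\gamma)$ with $\|u\|=1$, and put $\nu=u^2\gamma$. For $\phi\in H^1(\gamma)$, define
\[
Q_u(\phi):=\int_{\R^N}|\nabla\phi|^2\,d\gamma-\int_{\R^N}\phi^2\log|u|\,d\gamma .
\]
When $\|\phi\|=1$, we have
\begin{equation}\label{QD}
Q_u(\phi)=\delta(\phi)+\tfrac12D(\phi|u),\qquad D(\phi|u):=\int_{\R^N}\phi^2\log\frac{\phi^2}{u^2}\,d\gamma\in[0,\infty].
\end{equation}
In particular, $Q_u(u)=\delta(u)$ if $u\in H^1(\gamma)$.

\begin{lemma}\label{Lsupp}
If $\phi\in H^1(\gamma)\setminus\{0\}$ vanishes outside a measurable set $\Omega$, then
\[
Q_u(\phi)\ge\frac12\|\phi\|^2\log\frac1{\nu(\Omega)} .
\]
\end{lemma}

\begin{proof}
We may assume $\|\phi\|=1$. Jensen's inequality gives $D(\phi|u)\ge-\log\nu(\Omega)$. Now use \eqref{LSI} and \eqref{QD}.
\end{proof}

Let $\mathcal P_n$ be the space of polynomials on $\R^N$ of degree at most $n$. For a unit vector $e$, the adjoint of $\partial_e$ in $L^2(\gamma)$ is $\partial_e^*=e\cdot x-\partial_e$. For $b\in\R$, the operator
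\[
A_{e,b}:=\partial_e^*\partial_e-2b\,\partial_e+b^2
\]
maps $\mathcal P_n$ into itself.

\begin{lemma}\label{Lflow}
Let $u\in\mathcal P_n$ with $\|u\|=1$. Put $u_t=e^{-tA_{e,b}}u$ and $\phi=\partial_eu-bu$. Then $M(u_t)\le M(u)$ for all $t\ge0$, and
\[
\frac{d}{dt}\Big|_{t=0}\|u_t\|^2=-2\|\phi\|^2,\qquad\frac{d}{dt}\Big|_{t=0}\delta(u_t)=-2Q_u(\phi).
\]
\end{lemma}

\begin{proof}
After a rotation, $e=e_1$. Write $A=A_{e_1,b}$.

{\bf Step 1.} For a polynomial $v$, let $\widetilde v(a)=\int v(x+a)\,d\gamma(x)$. Then
\begin{equation}\label{tilde}
\langle v,g_a\rangle=e^{-|a|^2/2}\,\widetilde v(a),\qquad\widetilde{\partial_1v}=\partial_1\widetilde v,\qquad\widetilde{\partial_1^*v}=a_1\widetilde v .
\end{equation}
Hence $\partial_t\widetilde u_t=(2b-a_1)\partial_1\widetilde u_t-b^2\widetilde u_t$. Write $a=(a_1,a')$, and let $\alpha$ solve $\dot\alpha=2b-\alpha$ with $\alpha(0)=a_1$. Then $\widetilde u_t(a)=e^{-b^2t}\,\widetilde u(\alpha(t),a')$. Since
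\[
\frac{d}{dt}\left(\frac{\alpha^2}{2}-b^2t\right)=-(\alpha-b)^2,
\]
we obtain
\[
\langle u_t,g_a\rangle=\exp\left(-\int_0^t(\alpha(s)-b)^2ds\right)\langle u,g_{(\alpha(t),a')}\rangle .
\]
Therefore $M(u_t)\le M(u)$.

{\bf Step 2.} The formula for the norm follows from $\langle Au,u\rangle=\|\phi\|^2$. Next, put $\mathcal L=-\Delta+x\cdot\nabla$ and $w=\mathcal Lu-u\log|u|$. The function $s^2\log s^2$ is $C^1$, so $\delta$ is differentiable on $\mathcal P_n\setminus\{0\}$. As $\|u\|=1$, its derivative at $u$ in the direction $v$ is $2\langle w,v\rangle$.

Because $u$ is a nonzero polynomial, $\log|u|\in L^2(\gamma)$, and $u\log|u|$ is locally absolutely continuous on lines. Using $\partial_1\mathcal L=\mathcal L\partial_1+\partial_1$, we find
\[
\partial_1w=\mathcal L\partial_1u+\partial_1u-(\log|u|+1)\,\partial_1u=(\mathcal L-\log|u|)\,\partial_1u .
\]
Let $Q_u(\cdot,\cdot)$ be the symmetric bilinear form of $Q_u$. An integration by parts gives
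\begin{align*}
\langle w,Au\rangle&=\langle\partial_1w,\partial_1u\rangle-2b\langle w,\partial_1u\rangle+b^2\langle w,u\rangle\\
&=Q_u(\partial_1u,\partial_1u)-2b\,Q_u(u,\partial_1u)+b^2Q_u(u,u)=Q_u(\phi).\qedhere
\end{align*}
\end{proof}

The proofs of Theorems \ref{T1}--\ref{T3} rest on the following result.

\begin{theorem}\label{Tkey}
Let $k>\kappa_N$. There is a nonconstant polynomial $u$ on $\R^N$ such that $\|u\|=1$, $\delta(u)<k\,d(u,E)^2$, and
\[
Q_u(\phi)\le k\|\phi\|^2\qquad\text{for all }\phi\in V_u:=\operatorname{span}\{u,\partial_1u,\dots,\partial_Nu\}.
\]
\end{theorem}

\begin{proof}
Polynomials are dense in $H^1(\gamma)$. The functional $d(\cdot,E)$ is continuous on this space, and $\delta$ is upper semicontinuous by Fatou's lemma. Hence, for some $n$, the continuous function $\delta-k\,d(\cdot,E)^2$ has a negative minimum $-\varepsilon$ on the unit sphere of $\mathcal P_n$. Let $u$ be a minimizer. Then $d(u,E)>0$, so $u$ is not constant.

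By homogeneity and \eqref{dist},
\[
\delta(v)+kM(v)-(k-\varepsilon)\|v\|^2\ge0\qquad\text{for all }v\in\mathcal P_n,
\]
with equality at $v=u$. Take $v=u_t$ as in Lemma \ref{Lflow}. Since $k>0$ and $M(u_t)\le M(u)$,
\[
\delta(u_t)+kM(u)-(k-\varepsilon)\|u_t\|^2\ge0\qquad\text{for }t\ge0,
\]
with equality at $t=0$. The derivative at $t=0$ is therefore nonnegative, that is,
\[
Q_u(\partial_eu-bu)\le(k-\varepsilon)\|\partial_eu-bu\|^2 .
\]
This holds for all $e$ and $b$. Every element of $V_u$ is a multiple of some $\partial_eu-bu$ or a multiple of $u$, and $Q_u(u)=\delta(u)<k$.
\end{proof}

\section{Explicit bounds for the optimal constant--Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1.} We first prove \eqref{main}. Let $k>\kappa_N$, take $u$ from Theorem \ref{Tkey}, and choose $e$ with $\partial_eu\not\equiv0$. The polynomials $u$ and $\partial_eu$ have different degrees. Thus
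\[
\phi_\theta=(\cos\theta)\,u+(\sin\theta)\,\partial_eu
\]
is a nonzero polynomial for every $\theta$, and its zero set has measure zero. It follows that $\theta\mapsto\nu(\{\phi_\theta>0\})$ is continuous, and that its values at $0$ and $\pi$ add up to $1$. So some $\phi=\phi_\theta$ satisfies
\[
\nu(\{\phi>0\})=\nu(\{\phi<0\})=\tfrac12 .
\]
Applying Lemma \ref{Lsupp} to the positive and negative parts of $\phi$, we get
\[
k\|\phi\|^2\ge Q_u(\phi)=Q_u(\phi_+)+Q_u(\phi_-)\ge\frac{\log2}{2}\|\phi\|^2 .
\]
Letting $k\downarrow\kappa_N$ gives $\kappa_N\ge\frac12\log2$.

{\bf Step 2.} For the upper bound, it suffices to take $N=1$. Let $u=\cosh x$ and $\beta=(e^2+1)/2$. Then $\|u\|^2=\beta$ and $\|u'\|^2=\beta-1$. By \eqref{tilde} and the inequality $\cosh a\le e^{a^2/2}$,
\[
M(u)=\sup_{a\in\R}e^{1-a^2}\cosh^2a=e,\qquad d(u,E)^2=\frac{(e-1)^2}{2}>1.4762 .
\]
For $x>0$, put $y=e^{-2x}$. Then $\log u=x-\log2+\log(1+y)$, and
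\[
4u^2\log(1+y)=\frac{(1+y)^2}{y}\log(1+y)=1+\frac32y+\sum_{j\ge2}\frac{2(-y)^j}{(j-1)j(j+1)}\ge1+\frac32y+\frac14y^2 .
\]
The last step holds because the alternating series is at least $y^2/3-y^3/12$.

Let $m_s=\int_0^\infty e^{-sx}d\gamma=e^{s^2/2}\gamma((s,\infty))$. Then $\int_0^\infty xe^{-sx}d\gamma=(2\pi)^{-1/2}-sm_s$ and $m_{-2}=e^2-m_2$. Therefore
\[
\int_\R u^2\log u\,d\gamma\ge\left(\sqrt{\frac2\pi}+e^2-2m_2\right)-\beta\log2+\left(\frac14+\frac34m_2+\frac18m_4\right).
\]
Since $m_2=0.16810\ldots$ and $m_4=0.09441\ldots$, we arrive at
\begin{align*}
\delta(u)&\le\beta\left(\frac12\log(4\beta)-1\right)-\sqrt{\frac2\pi}-\frac14+\frac54m_2-\frac18m_4\\
&<1.7200-0.7978-0.25+0.2102-0.0118=0.8706 .
\end{align*}
Hence $\kappa_1<0.8706/1.4762<0.59$.
\end{proof}

\section{Reduction to ten dimensions--Proof of Theorem \ref{T2}}

We write $h(t)=-t\log t-(1-t)\log(1-t)$ for $0\le t\le1$.

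\begin{lemma}\label{L12}
Let $u$ be a polynomial with $\|u\|=1$. Every $12$-dimensional space of polynomials contains some $\phi$ with $\|\phi\|=1$ and $Q_u(\phi)>0.59$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\|\phi\|=1$ and $s(\phi)=\int\phi|\phi|\,d\gamma$, so that $\|\phi_\pm\|^2=(1\pm s)/2$. By the definition of $\delta$,
\[
\delta(\phi)=\delta(\phi_+)+\delta(\phi_-)+\frac12h\left(\frac{1+s}{2}\right).
\]
Moreover,
\[
h\left(\frac{1+s}{2}\right)=\log2-\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)}\ge(1-s^2)\log2 .
\]
Together with \eqref{LSI} and \eqref{QD}, this gives
\begin{equation}\label{twoQ}
2Q_u(\phi)\ge D(\phi|u)+\big(1-s(\phi)^2\big)\log2 .
\end{equation}
Put $m=12$, and let $\Phi=(\phi_1,\dots,\phi_m)$ be an orthonormal basis of the given space. We will average \eqref{twoQ} over $\phi=\theta\cdot\Phi$, where $\theta$ is uniformly distributed on $\mathbb S^{m-1}$. Set $\rho=|\Phi|^2/m$ and $\omega=\Phi/|\Phi|$. Then $d\sigma=\rho\,d\gamma$ is a probability measure, and
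\begin{equation}\label{iso}
\int_{\R^N}\omega\otimes\omega\,d\sigma=\frac1m\,\mathrm{Id}.
\end{equation}

{\bf Step 2.} The variable $\theta_1^2$ has the Beta distribution with parameters $\frac12$ and $\frac{m-1}2$. With $\Psi=\Gamma'/\Gamma$, we thus have $m\,\mathbb E[\theta_1^2\log\theta_1^2]=\Psi(3/2)-\Psi(7)=-2\log2-\frac9{20}$. By rotation invariance,
\begin{equation}\label{avD}
\mathbb E\,D(\theta\cdot\Phi|u)=\int_{\R^N}\rho\log\frac{\rho}{u^2}\,d\gamma+\log m+m\,\mathbb E[\theta_1^2\log\theta_1^2]\ge\log3-\frac9{20}.
\end{equation}

{\bf Step 3.} Let $K(t)=\mathbb E\big[X|X|\,Y|Y|\big]$, where $X,Y$ are jointly Gaussian, standard, and have correlation $t$. Expanding the odd function $x|x|$ in Hermite polynomials gives
\[
K(t)=\sum_{j\text{ odd}}c_jt^j,\qquad c_j\ge0,\qquad\sum_jc_j=K(1)=3 .
\]
Let $Z$ be a standard Gaussian vector in $\R^m$. Since $\mathbb E|Z|^4=m(m+2)$,
\begin{align*}
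m(m+2)\,\mathbb E\,s(\theta\cdot\Phi)^2&=\mathbb E\left(\int(Z\cdot\Phi)|Z\cdot\Phi|\,d\gamma\right)^2\\
&=m^2\iint K\big(\omega(x)\cdot\omega(y)\big)\,d\sigma(x)\,d\sigma(y).
\end{align*}
We claim that $\iint(\omega(x)\cdot\omega(y))^j\,d\sigma\,d\sigma\le1/m$ for every $j\ge1$. For $j=1$ the integral equals $|\int\omega\,d\sigma|^2$, and the bound follows from \eqref{iso} and the Cauchy--Schwarz inequality. For $j\ge2$ the integral is at most its value for $j=2$, which is $1/m$ by \eqref{iso}. Consequently,
\[
\mathbb E\,s(\theta\cdot\Phi)^2\le\frac{3}{m+2}=\frac3{14}.
\]
Combining this with \eqref{twoQ} and \eqref{avD}, we obtain
\[
2\,\mathbb E\,Q_u(\theta\cdot\Phi)\ge\log3-\frac9{20}+\frac{11}{14}\log2=1.193\ldots>1.18 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N>10$. By Theorem \ref{T1}, we can choose $k$ with $\kappa_N<k<0.59$. Take $u$ from Theorem \ref{Tkey}. Lemma \ref{L12} shows that $\dim V_u\le11$. The derivatives of $u$ have lower degree than $u$, so the linear map $e\mapsto e\cdot\nabla u$ has rank at most $10$. After a rotation, $u$ therefore depends only on $x_1,\dots,x_{10}$, and
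\[
\kappa_{10}\le\frac{\delta(u)}{d(u,E)^2}<k .
\]
Letting $k\downarrow\kappa_N$ gives $\kappa_{10}\le\kappa_N$. The reverse inequality holds by monotonicity.
\end{proof}

\section{Attainability of the optimal constant--Proofs of Theorem \ref{T3} and Corollary \ref{C1}}

In this section we use Euclidean variables. Let $G_y(x)=(2\pi)^{-N/4}e^{-|x-y|^2/4}$. The map $u\mapsto f=uG_0$ is unitary from $L^2(\gamma)$ onto $L^2(dx)$. It sends $g_a$ to $G_{2a}$, and $H^1(\gamma)$ onto $\{f\in H^1(\R^N):|x|f\in L^2\}$. We keep the symbols $\|\cdot\|$, $\delta$, $E$, $M$, $D$ and $Q$ for the transported objects. With $c_N=\frac N4\log(2\pi e^2)$, an integration by parts gives
\begin{align*}
\delta(f)&=\int_{\R^N}|\nabla f|^2dx-\frac12\int_{\R^N}f^2\log\frac{f^2}{\|f\|^2}\,dx-c_N\|f\|^2,\\
Q_f(\phi)&=\int_{\R^N}|\nabla\phi|^2dx-\int_{\R^N}\phi^2\log|f|\,dx-c_N\|\phi\|^2 .
\end{align*}
All these objects are invariant under translations. If $f\in H^1(\R^N)$ and $\|f\|=1$, the Jensen and Gagliardo--Nirenberg inequalities give
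\begin{equation}\label{GN}
\int f^2\log f^2\,dx\le\frac N2\log\int|f|^{2+\frac4N}dx\le\frac N2\log\left(C_N\|\nabla f\|^2\right).
\end{equation}
Thus the formula for $\delta$ makes sense on all of $H^1(\R^N)$, with the value $+\infty$ allowed.

Fix smooth functions $\chi,\eta:\R^N\to[0,1]$ such that $\chi^2+\eta^2=1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$. Put $\chi_R=\chi(\cdot/R)$ and $\eta_R=\eta(\cdot/R)$. For $f\in H^1(\R^N)$, we have $\chi_Rf\to f$ in $H^1$ and $\delta(\chi_Rf)\to\delta(f)$ as $R\to\infty$. Hence
\begin{equation}\label{ext}
\delta(f)\ge\kappa_N\,d(f,E)^2\qquad\text{for all }f\in H^1(\R^N).
\end{equation}
Lemma \ref{Lsupp} also remains valid for $\phi\in H^1(\R^N)$ with $\delta(\phi)<\infty$, by the same proof.

\begin{proof}[Proof of Corollary \ref{C1}]
For (i), apply \eqref{ext} and Theorem \ref{T1} to $r^{N/2}f(rx)$ with $r^2=N/(4\|\nabla f\|^2)$. For (ii), write $\mu=u^2\gamma$ with $u\ge0$. The left side equals $2\delta(u)$, while
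\[
d_{TV}(\mu,\gamma_{2a})^2\le\tfrac14\|u-g_a\|^2\|u+g_a\|^2=1-\langle u,g_a\rangle^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lsplit}
Suppose that $\|f_j\|=1$, $\sup_j\delta(f_j)<\infty$, and $f_j\rightharpoonup f$ in $H^1(\R^N)$. Then
\[
\liminf_{j\to\infty}\delta(f_j)\ge\delta(f)+\frac12h(\|f\|^2)+\kappa_N\liminf_{j\to\infty}d(f_j-f,E)^2 .
\]
\end{lemma}

\begin{proof}
A direct computation gives
\begin{align*}
\delta(f_j)={}&\delta(\chi_Rf_j)+\delta(\eta_Rf_j)+\frac12h(\|\chi_Rf_j\|^2)\\
&-\int_{\R^N}\left(|\nabla\chi_R|^2+|\nabla\eta_R|^2+\frac12h(\chi_R^2)\right)f_j^2\,dx .
\end{align*}
Fix $R\ge1$ and let $j\to\infty$. By Rellich's theorem, $f_j\to f$ in $L^{2+4/N}_{\mathrm{loc}}$. Therefore $\liminf\delta(\chi_Rf_j)\ge\delta(\chi_Rf)$ and $\|\chi_Rf_j\|\to\|\chi_Rf\|$. The limit of the last integral is at most $C\int_{|x|\ge R}f^2dx$. Finally, $\delta(\eta_Rf_j)\ge\kappa_Nd(\eta_Rf_j,E)^2$ by \eqref{ext}, and $\|\eta_Rf_j-(f_j-f)\|\to\|\eta_Rf\|$. It remains to let $R\to\infty$.
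\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $k_j\downarrow\kappa_N$ with $\kappa_N<k_j<0.59$. Let $f_j$ and $V_j$ be the Euclidean versions of the functions and spaces given by Theorem \ref{Tkey}. Thus $\|f_j\|=1$, $\delta(f_j)<k_jd(f_j,E)^2$, and $\dim V_j\ge2$. We may translate $f_j$ and $V_j$ together, and we pass to subsequences freely.

{\bf Step 1.} We show that $\liminf d(f_j,E)>0$. Otherwise, after translations and changes of sign, $f_j\to G_0$ in $L^2$. Choose $\phi_j\in V_j$ with $\|\phi_j\|=1$ and $\phi_j\perp G_0$. By \eqref{QD},
\[
\delta(\phi_j)+\tfrac12D(\phi_j|f_j)\le0.59 .
\]
By \eqref{GN}, the sequence $(\phi_j)$ is bounded in $H^1$. Jensen's inequality on $\{|x|>R\}$ and on its complement gives
\[
\left(\int_{|x|>R}\phi_j^2\,dx\right)\log\frac{1}{\int_{|x|>R}f_j^2\,dx}\le D(\phi_j|f_j)+\log2\le2 .
\]
Since $(f_j^2)$ is tight, so is $(\phi_j^2)$. Hence $\phi_j\to\phi$ strongly in $L^2$ and weakly in $H^1$, where $\|\phi\|=1$ and $\phi\perp G_0$. Lemma \ref{Lsplit} and the joint lower semicontinuity of the relative entropy yield
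\[
\delta(\phi)+\tfrac12D(\phi|G_0)\le0.59 .
\]
Both terms are finite, so $|x|\phi\in L^2$ and $v=\phi/G_0\in H^1(\gamma)$. By \eqref{QD}, the left side equals $\int|\nabla v|^2d\gamma$. As $\int v\,d\gamma=0$ and $\int v^2d\gamma=1$, this contradicts the Gaussian Poincar\'e inequality.

{\bf Step 2.} By \eqref{GN}, the sequence $(f_j)$ is bounded in $H^1$ and bounded away from zero in $L^{2+4/N}$. By Lions' lemma \cite[Lemma I.1]{Lio84}, such a sequence has translates with a nonzero weak limit. So we may assume that $f_j\rightharpoonup f\ne0$ in $H^1$. Put $t=\|f\|^2$ and $r_j=f_j-f$. We may also assume that $M(f_j)\to M_\infty$ and $M(r_j)\to M'$. Note that $\|r_j\|^2\to1-t$, $M(f)\le t$ and $M'\le1-t$.

Weak convergence gives $M_\infty\ge M(f)$. If $M'>0$, choose $y_j$ with $\langle r_j,G_{y_j}\rangle^2\to M'$. Then $|y_j|\to\infty$, because $r_j\rightharpoonup0$, and so $\langle f,G_{y_j}\rangle\to0$. Hence $M_\infty\ge\max\{M(f),M'\}$ in all cases. By Lemma \ref{Lsplit} and \eqref{ext},
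\begin{align*}
\kappa_N(1-M_\infty)&\ge\delta(f)+\tfrac12h(t)+\kappa_N(1-t-M')\\
&\ge\tfrac12h(t)+\kappa_N\big(1-M(f)-M'\big).
\end{align*}
It follows that
\[
\tfrac12h(t)\le\kappa_N\min\{M(f),M'\}\le\kappa_N\min\{t,1-t\}.
\]
By concavity, $\frac12h(t)\ge(\log2)\min\{t,1-t\}$. Since $\kappa_N<\log2$ and $t>0$, we must have $t=1$. Thus $f_j\to f$ in $L^2$. Step 1 gives $f\notin E$, and Lemma \ref{Lsplit} with \eqref{ext} gives $\delta(f)=\kappa_Nd(f,E)^2$.

{\bf Step 3.} It remains to check that $|x|f\in L^2$. Choose $R$ with $\int_{|x|>R}f^2dx\le e^{-2}$. For $L>0$, put $\zeta=\min\{(|x|-R)_+,L\}$ and $F_s=(1-s\zeta^2)f$. Then
\[
\frac{d}{ds}\Big|_{s=0}\delta(F_s)=-2Q_f(\zeta f)+2\int|\nabla\zeta|^2f^2dx\le-2\|\zeta f\|^2+2,
\]
where we used Lemma \ref{Lsupp}.

We have $M(f)>0$, since the functions $G_y$ span a dense subspace of $L^2$. Also, $\langle f,G_y\rangle\to0$ as $|y|\to\infty$. So there is a ball $B$, independent of $L$, such that for small $s$ the supremum defining $M(F_s)$ can be restricted to $y\in B$. Hence
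\[
M(F_s)\le M(f)+2Cs+O(s^2)\quad\text{as }s\downarrow0,\qquad C:=\sup_{y\in B}\big\||x|^2G_y\big\| .
\]
The quantity $\delta(F_s)+\kappa_NM(F_s)-\kappa_N\|F_s\|^2$ is nonnegative by \eqref{ext}, and it vanishes at $s=0$. Dividing by $s$ and letting $s\downarrow0$, we get
\[
(1-\kappa_N)\|\zeta f\|^2\le1+\kappa_NC .
\]
Letting $L\to\infty$ shows that $|x|f\in L^2$. Thus $u=f/G_0\in H^1(\gamma)\setminus E$ attains $\kappa_N$. The last assertion follows from Theorem \ref{T2}.
\end{proof}

\section{A remainder with logarithmic growth--Proof of Theorem \ref{T4}}

We return to the Gaussian variables.

\begin{proof}[Proof of Theorem \ref{T4}]
We have to show that $-\log M(u)\le6\delta(u)$. Approximating $u$ in $H^1(\gamma)$ by the normalizations of $\min\{u,1/\varepsilon\}+\varepsilon$, we may assume that $\log u$ is bounded.

For a measurable set $\Omega$, let $W(\Omega)$ be the space of functions in $H^1(\gamma)$ that vanish a.e. outside $\Omega$. It is closed, and it is stable under taking positive parts and under multiplication by bounded Lipschitz functions. Suppose that $W(\Omega)\ne\{0\}$. Since $H^1(\gamma)$ embeds compactly in $L^2(\gamma)$, the form $Q_u$ on $W(\Omega)$ has discrete spectrum $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$. It has a nonnegative ground state.

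{\bf Step 1.} We claim that there is $\Omega'\subset\Omega$ with
\[
W(\Omega')\ne\{0\},\qquad\nu(\Omega')\le\tfrac12\nu(\Omega),\qquad\lambda_1(\Omega')\le\lambda_2(\Omega).
\]
Let $\psi_1\ge0$ and $\psi_2\perp\psi_1$ be the first two eigenfunctions. If $\psi_2$ changes sign, testing its equation with $(\psi_2)_\pm$ shows that both parts have Rayleigh quotient $\lambda_2(\Omega)$. If it does not, then $\psi_1\psi_2=0$ a.e. In either case, $W(\Omega)$ contains two nonzero functions whose product vanishes and whose Rayleigh quotients are at most $\lambda_2(\Omega)$. Of the two sets where they are nonzero, let $\Omega'$ be one with the smaller $\nu$-measure.

Start from $\Omega_0=\R^N$, for which $\lambda_1(\Omega_0)\le Q_u(u)=\delta(u)$. As long as $\lambda_2(\Omega_j)<\lambda_1(\Omega_j)+\frac15$, put $\Omega_{j+1}=\Omega_j'$. Then $\nu(\Omega_j)\le2^{-j}$, and by Lemma \ref{Lsupp},
\[
\frac j2\log2\le\lambda_1(\Omega_j)\le\delta(u)+\frac j5 .
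\]
Since $\frac12\log2>\frac15$, the process stops at some $j$. Let $\psi\ge0$ be the normalized ground state on this $\Omega_j$. By \eqref{QD} and Jensen's inequality,
\begin{equation}\label{stop}
\delta(\psi)+\tfrac12D(\psi|u)\le\delta(u)+\frac j5,\qquad D(\psi|u)\ge j\log2 .
\end{equation}

{\bf Step 2.} Let $\varphi$ be bounded and Lipschitz, with $\int\varphi\psi^2d\gamma=0$. Test the equation of $\psi$ with $\varphi^2\psi$. Since $\varphi\psi\perp\psi$, the stopping rule gives
\[
\int|\nabla\varphi|^2\psi^2\,d\gamma=Q_u(\varphi\psi)-\lambda_1(\Omega_j)\|\varphi\psi\|^2\ge\frac15\int\varphi^2\psi^2\,d\gamma .
\]
Let $2a$ be the mean of $\psi^2\gamma$. The centered translate of this measure satisfies the same Poincar\'e inequality. Its deficit is $\delta(\psi)$, by the translation invariance noted in Section 5, and its entropy relative to $\gamma$ is $D(\psi|g_a)$. For $\lambda=\frac15$, the constant in Theorem \ref{TA} is $(20-5\log5)/16<\frac34$. Therefore
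\[
\tfrac12D(\psi|g_a)\le\tfrac34\left(\delta(\psi)+\tfrac12D(\psi|g_a)\right),\qquad\text{that is,}\qquad D(\psi|g_a)\le6\delta(\psi).
\]

{\bf Step 3.} By Jensen's inequality for the measure $\psi^2\gamma$, Step 2 and \eqref{stop},
\begin{align*}
-\log\langle u,g_a\rangle^2&\le D(\psi|u)+D(\psi|g_a)\\
&\le6\left(\delta(\psi)+\tfrac12D(\psi|u)\right)-2D(\psi|u)\\
&\le6\delta(u)+j\left(\frac65-2\log2\right)\le6\delta(u).
\end{align*}
This proves the inequality.

Finally, let $u^2\gamma$ be the centered Gaussian measure with covariance matrix $\operatorname{diag}(r^2,1,\dots,1)$. Then
\[
\delta(u)=\frac14\left(r^{-2}-1+\log r^2\right),\qquad M(u)=\frac{2r}{1+r^2}.
\]
As $r\to\infty$, we have $M(u)\to0$ and $\delta(u)/\log(1/M(u))\to\frac12$. This proves the last assertion.
\end{proof}

\end{document}
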